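# A Short Plan Property for STRIPS Tasks with One Precondition and One Effect per Action

Claude

*Autonomous unpublished manuscript*

## Abstract

Propositional STRIPS planning is PSPACE-complete, even if every action has two preconditions and one effect. With one precondition and one effect, plan existence has been known to be NP-hard since Bylander's work of 1994, but it is open whether shortest plans have polynomial length. The best published upper bound is $3\cdot 2^{n-2}$ for $n$ variables, and it needs a side condition on the actions.

We prove a *short plan property*: every solvable task has a plan of length $n^{O(q)}$, where $q$ is a parameter of the actions that can be computed in polynomial time. Hence plan existence is NP-complete for every fixed $q$. This covers the tasks in which each literal has at most one achiever, and the tasks whose literal graph has boundedly many independent cycles. We also prove that *every* solvable task has a plan of length $O((2-\delta)^n)$ for an absolute constant $\delta>0$. These results do not settle the general question, which remains open.

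## 1. Introduction

Bylander [3] classified propositional planning by the number of preconditions and effects of an action. Many of his fragments are either tractable or PSPACE-complete. Jonsson, Jonsson, and Lööw [9] later showed that two preconditions and one effect suffice for PSPACE-completeness. This leaves the fragment $\mathrm{STRIPS}^1_1$, in which an action has the form "if the literal $u$ is true, make the literal $v$ true". It is NP-hard and belongs to PSPACE. A polynomial bound on shortest plans would make it NP-complete.

The state of the art is the recent work of Edelkamp, Fink, Gregor, Jonsson, and Nebel [5]. They describe families whose shortest plans grow quadratically in experiments, and they compute the longest shortest plans for five and six variables. For $n\ge16$ they prove the upper bound $3\cdot2^{n-2}$, provided that the two literals of every variable have achievers whose preconditions are not complementary. Thus, the known upper bound is within a constant factor of the number of states.

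The difficulty comes from cycles. Each goal literal is derived from the initial state along a walk in the graph of actions. Such a walk may go around a cycle many times in order to make way for the other walks. Removing a loop from one walk can invalidate the others, so several walks have to be shortened at once.

**Contributions.** We analyze how the steps of a shortest plan support each other.

1. We show that all but $O(n^2)$ steps lie in *steady segments*, where every value that is read is read exactly once (Sections 4 and 5).
2. We show that in a steady segment, a set of variables that supports its own changes contains a variable that does not change. Otherwise, several walks can be shortened simultaneously (Proposition 6.1).
3. We obtain plans of length at most $(2n^2+2n+1)(8n^3)^q$, and hence NP-completeness for each fixed $q$ (Theorem 6.3 and Corollary 7.1).
4. We obtain the bound $O((2-\delta)^n)$ without any condition on the actions (Theorem 7.2). Our constant $\delta=10^{-8}$ is not optimized. The point is that the base is smaller than 2.

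## 2. Representation of Planning Tasks

### 2.1 Tasks and Literal Graphs

A *task* has a set $V$ of $n$ Boolean variables, a set of actions, an initial state $\sigma_0$, and a goal. The goal is a consistent set of literals. An *action* $u\to v$ is applicable in a state where its *precondition* $u$ is true, and it makes its *effect* $v$ true. We call $u$ an *achiever* of $v$. A literal is *on* a variable, or on a set of variables, if it mentions that variable or one in the set. A *plan* is an applicable sequence of actions that leads from $\sigma_0$ to a state satisfying the goal.

We assume that the precondition and the effect of an action are on different variables. This costs at most one extra variable. An action $v\to v$ can be removed. An action $\neg v\to v$, or an action with effect $v$ and no precondition, can be replaced by $\top\to v$, where $\top$ is a new variable that is always true.

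The *literal graph* [5] has the $2n$ literals as vertices and the actions as arcs. An action is *recurrent* if it lies on a directed cycle of this graph.

### 2.2 Components and Blocks

Join two variables if a recurrent action has its precondition on one and its effect on the other. We call the connected components of this undirected graph the *components* of the task.

**Definition 2.1.** A variable $z$ *follows* a variable $y$ if some literal on $z$ satisfies one of the following:

- it is the effect of exactly one recurrent action, and the precondition of that action is on $y$;
- it is the precondition of exactly one recurrent action, and the effect of that action is on $y$.

A *block* is a strongly connected component of the relation "follows". The *block number* $q$ of the task is the largest number of blocks in a component.

**Example 2.2.** The family $\mathcal P_n$ of [5] has the variables $y_0,\dots,y_{n-1}$ and the actions
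$$y_{i-1}\to y_i,\qquad \neg y_{i-1}\to\neg y_i\qquad(1\le i<n),$$
$$\neg y_{n-1}\to y_0,\qquad y_{n-1}\to\neg y_0,\qquad \neg y_2\to y_0 .$$
All actions are recurrent. Each $y_i$ with $i\ge1$ follows $y_{i-1}$, and $y_0$ follows $y_{n-1}$ because of the literal $\neg y_0$. Hence $q=1$.

Dense tasks can have $q=1$ as well. Let the positive literals form a strongly connected component that is a simple cycle. Then $q=1$, whatever actions there are between negative literals. ◁

Let $r$ be the number of recurrent actions minus the number of literals that lie on cycles. If every literal has at most one achiever, then $r=0$.

**Proposition 2.3.** Every task satisfies $q\le 4r+1$.

*Proof.* Count degrees with respect to recurrent actions. A literal on a cycle has positive in-degree and out-degree. Since $d\le2(d-1)$ for $d\ge2$, at most $2r$ recurrent actions leave a literal of out-degree at least 2. Likewise, at most $2r$ enter a literal of in-degree at least 2. For every other recurrent action, its two variables follow each other and so lie in one block. A component is connected, and at most $4r$ of its actions join different blocks. Hence it has at most $4r+1$ blocks. ∎

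## 3. The Problem: Bounding Shortest Plans

Fix a solvable task and a shortest plan $a_1,\dots,a_m$, which visits the states $\sigma_0,\dots,\sigma_m$. *Step* $i$ applies $a_i$, and *time* $t$ is the moment after $t$ steps. Every step changes a variable, the states are distinct, and $\sigma_m$ cannot be reached from $\sigma_0$ in fewer than $m$ steps. We bound $m$ as follows:

- We arrange the values taken by the variables in a forest with $n$ leaves (Section 4).
- We cut the plan at the few steps where this forest behaves irregularly (Section 5).
- We bound the remaining segments by induction on the number of blocks that change in them (Section 6).
- For arbitrary $q$, we show that only an exponentially small fraction of all states can occur in the plan (Section 7).

## 4. Shapes of Shortest Plans

A *period* of a variable is a maximal time interval in which the variable keeps its value. We also speak of a period of the literal that is true in this interval. The first period of a variable is *initial*, and its last period is *final*. Every period that is not initial is *created* by a step. Step $i$ is *supported* by the period of its precondition that is current at time $i-1$.

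**Lemma 4.1.** In every shortest plan, a period that is neither initial nor final supports a step.

*Proof.* Otherwise, delete the step that creates the period. This changes the value of its variable only during the period. No precondition and no final value is affected, so we obtain a shorter plan. ∎

**Definition 4.2.** A period is *regular* if it is neither initial nor final and supports exactly one step. A step is *plain* if it is supported by a regular period.

**Proposition 4.3.** At most $3n$ periods are not regular, at most $3n$ steps are not plain, and at most $n(2n-1)$ steps use an action that is not recurrent.

*Proof.* Form a forest on the periods, in which the parent of the period created by a step is the period supporting that step. Attach an extra leaf below each final period, and discard the initial periods that have no child. By Lemma 4.1, the leaves are exactly the $n$ extra leaves. Hence fewer than $n$ nodes have two or more children, and these nodes have fewer than $2n$ children in total.

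A period that is not regular is initial, or final, or has two or more children. This gives the first bound.

If such a period supports a step, then it has two or more children, or it is initial and has one child. This gives the second bound.

Every created period lies on one of the $n$ paths from a root to a leaf. The literals along such a path form a walk in the literal graph. A walk passes between strongly connected components at most $2n-1$ times. This gives the third bound. ∎

## 5. Cutting Plans into Steady Segments

A *segment* is a possibly empty sequence of consecutive steps. It is *steady* if all of its steps are plain and use recurrent actions. By Proposition 4.3, removing at most $2n^2+2n$ steps cuts the plan into steady segments.

In a steady segment, the variables of a block change almost equally often.

**Proposition 5.1.** Let $N(y)$ be the number of steps of a steady segment that change $y$. If $z$ follows $y$, then $N(z)\le N(y)+4$.

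*Proof.* For a literal $\ell$, let $N(\ell)$ be the number of steps of the segment with effect $\ell$. The two literals of a variable alternate, so $|2N(\ell)-N(y)|\le1$ for $\ell$ on $y$, and similarly for $z$. It therefore suffices to find literals $\ell_z$ on $z$ and $\ell_y$ on $y$ with $N(\ell_z)\le N(\ell_y)+1$.

Suppose that $\ell_y\to\ell_z$ is the only recurrent action with effect $\ell_z$. The steps with effect $\ell_z$ are plain, so they are supported by distinct periods of $\ell_y$. All but at most one of these periods are created in the segment.

Suppose instead that $\ell_z\to\ell_y$ is the only recurrent action with precondition $\ell_z$. All but at most one of the periods of $\ell_z$ created in the segment also end in it. By Lemma 4.1, each of these supports a step of the segment, and the effect of that step is $\ell_y$. ∎

## 6. The Short Plan Property

By Proposition 5.1, a block makes few steps if one of its variables stays constant. The next proposition provides such a variable. Its proof rests on the following observation. If we omit the most recent change of a variable, then the variable still has its old value. This is exactly the value that the next change would have produced, so the steps leading to that change are unnecessary.

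**Proposition 6.1.** Consider a steady segment and a nonempty set $W$ of variables. Suppose that every step of the segment with its effect on $W$ has its precondition on $W$. Then some variable of $W$ does not change in the segment.

*Proof.* Let the segment start at time $s$, and suppose that every variable of $W$ changes in it. For $y\in W$, let $p_y$ be the period of $y$ at time $s$. Let $c_y$ be the first step after time $s$ that changes $y$.

Start at $c_y$ and repeatedly pass to the step that created the supporting period, as long as that step is in the segment. Call the steps obtained in this way, including $c_y$, the *chain* of $y$. By the assumption on $W$, the earliest step of the chain is supported by $p_{g(y)}$ for some $g(y)\in W$. All periods that support steps of the chain are regular.

The map $g\colon W\to W$ has a cycle $C$. For $y\in C$, the period $p_y$ supports a step of a chain. So it is regular, and in particular it is created by a step. Let $D$ consist of the chains of all $y\in C$, together with the steps that create $p_y$ for $y\in C$. We claim that deleting $D$ leaves a plan.

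Consider a period $p$ that is final or supports a step outside $D$. We show that after the deletion, its variable has the same value as before throughout $p$. This is clear if $p$ is initial or is created by a step outside $D$.

Otherwise, $p$ is created by a step of $D$. Each step of $D$ other than the steps $c_y$, $y\in C$, creates a regular period whose only supported step is in $D$. Hence $p$ is created by $c_y$ for some $y\in C$. The period preceding $p_y$ has the same value as $p$. That period is initial or is created by a step outside $D$, because the only step of $D$ on $y$ up to time $s$ is the one creating $p_y$. Both this step and $c_y$ are deleted. So $y$ keeps the required value until the end of $p$.

Thus every remaining step is applicable, and the final state is unchanged. As $D$ is nonempty, this contradicts the minimality of $m$. ∎

**Example 6.2.** In $\mathcal P_n$, suppose that a steady segment makes $y_0,\dots,y_{n-1}$ false in this order, starting with the action $y_{n-1}\to\neg y_0$. The chain of $y_{n-1}$ consists of all $n$ steps, and $g(y_{n-1})=y_{n-1}$. We delete these steps and the earlier step that made $y_{n-1}$ true. A later step that needs $\neg y_{n-1}$ still finds it true. ◁

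**Theorem 6.3.** Every solvable task with $n$ variables and block number $q$ has a plan of length less than $(2n^2+2n+1)(8n^3)^q$.

*Proof.* Fix a component $U$ with $w$ variables. Let $F(j)$ be the largest number of steps on $U$ in a steady segment in which at most $j$ blocks of $U$ contain a changing variable. Clearly $F(0)=0$. Consider such a segment for $j\ge1$, and let $W$ be the union of these blocks. We may assume that $W\ne\emptyset$.

Every step on $W$ has its precondition on $U$. A variable of $U\setminus W$ has a single period in the segment. Since all steps are plain, this period supports at most one of them. Hence at most $w$ steps on $W$ have their precondition outside $W$. Removing these steps leaves at most $w+1$ segments to which Proposition 6.1 applies.

In each of them, some variable of $W$ is constant. By Proposition 5.1, each variable in its block changes at most $4(w-1)$ times. So this block makes fewer than $4w^2$ steps. Removing them leaves at most $4w^2$ segments, each with at most $j-1$ changing blocks of $U$. Therefore
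$$F(j)+1\le (w+1)\cdot4w^2\cdot(F(j-1)+1)\le 8w^3\,(F(j-1)+1).$$

It follows that $F(q)<(8w^3)^q$. Summing over the components, a steady segment has fewer than $(8n^3)^q$ steps. The plan consists of at most $2n^2+2n+1$ steady segments, separated by single steps. ∎

## 7. Applications and the General Bound

### 7.1 Complexity of Plan Existence

**Corollary 7.1.** For every fixed $q_0\ge1$, plan existence is NP-complete for tasks with $q\le q_0$. In particular, plan existence is in NP if $r$ is bounded, and if every literal has at most one achiever.

*Proof.* Membership follows from Theorem 6.3 and Proposition 2.3.

For hardness, we recall the reduction in the style of Bylander [3]. Given a CNF formula, take variables $t_i,f_i$ for each of its variables and $c_j$ for each clause, all initially false. Include the actions $\neg f_i\to t_i$ and $\neg t_i\to f_i$. Include $t_i\to c_j$ or $f_i\to c_j$ whenever the corresponding truth value satisfies clause $j$. At most one of $t_i,f_i$ can become true. Hence all $c_j$ can be made true exactly when the formula is satisfiable. No action is recurrent, so $q=1$. ∎

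Theorem 6.3 also restricts possible counterexamples to the polynomial bound. A family with shortest plans of length $2^{\Omega(n)}$ must have a component with $\Omega(n/\log n)$ blocks.

### 7.2 Arbitrary Tasks

**Theorem 7.2.** Every solvable task with $n$ variables has a plan of length $O((2-\delta)^n)$, where $\delta=10^{-8}$.

The proof, given in Appendix A, distinguishes two kinds of times. Suppose that many variables can be changed without affecting the rest of the plan. Then exponentially many states have almost the same distance from $\sigma_0$, and this can happen at only an exponentially small number of times relative to $2^n$. At the other times, linearly many disjoint local patterns are almost completely avoided. Only an exponentially small fraction of all bit vectors has this property.

## 8. Conclusions

We proved a polynomial bound on shortest plans for every fixed block number, and a bound with base smaller than 2 for all tasks. We did not prove a polynomial, or even a subexponential, bound for all of $\mathrm{STRIPS}^1_1$. Proposition 6.1 holds for every task and always yields a constant variable. What is missing is a way to pass from one block to the next without losing a factor.

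Several of our ingredients have precedents. Supports are the causal links of McAllester and Rosenblitt [11], and Lemma 4.1 is a simple case of plan justification [6]. The forest of Proposition 4.3 corresponds to the overlap tree of Edelkamp et al. [5]. Brafman and Domshlak [2] bound plans by counting value changes along acyclic causal graphs. Proposition 5.1 is a count of this kind, and it resembles the bounds on firing differences in marked graphs [4]. Konnov et al. [10] cut executions of counter systems at boundedly many irreversible events and shorten the steady segments in between. We use the same general scheme, with a different shortening step.

In Appendix A, the forks correspond to the side condition of [5]. The count of loose variables strengthens the count of bidirectional edges in that paper, by changing many variables at once. Lemma A.2 is an elementary set-pair argument in the spirit of Bollobás [1].

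## APPENDIX

## A. Detailed Proofs for Section 7

### A.1 Preliminaries

Call a period *ordinary* if it is regular and the steps that create it and end it are both plain. By Proposition 4.3, at most $3n+2\cdot3n=9n$ periods are not ordinary. Cut the time axis at the steps that create or end such periods. This gives at most $18n+1$ intervals, which we call *stages*. Within a stage, each variable either has only ordinary periods or stays in one period that is not ordinary.

A variable is *ordinary* at time $t$ if its current period is ordinary. This period supports exactly one step $i$. The variable is *fresh* if $i>t$, and *spent* if $i\le t$.

The *key step* of a fresh variable is the step that created its current period. The key step of a spent variable is the step that ends its current period. The effect of the key step is the *key literal*. An ordinary variable is *loose* at time $t$ if some achiever of its key literal is true in $\sigma_t$.

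**Lemma A.1.**

(a) If $\sigma$ differs from $\sigma_t$ only on fresh variables, then $\sigma$ is reachable from $\sigma_0$ in at most $t$ steps.

(b) If $\sigma$ differs from $\sigma_t$ only on spent variables, then $a_{t+1},\dots,a_m$ leads from $\sigma$ to $\sigma_m$.

*Proof.* For (a), delete from $a_1,\dots,a_t$ the key steps of the variables on which the two states differ. The periods created by these steps are current at time $t$ and have not supported any step so far.

For (b), a spent variable is overwritten after time $t$, and it is not read between time $t$ and that step. ∎

**Lemma A.2.** Two different times of one stage have different sets of fresh variables.

*Proof.* Suppose that $s<t$ have the same set. Change $\sigma_s$ on the fresh variables so that it agrees there with $\sigma_t$. By Lemma A.1(a), the result is reachable in at most $s$ steps. The variables that are not ordinary are constant in the stage. So the result differs from $\sigma_t$ only on variables that are spent at time $t$. By Lemma A.1(b), $\sigma_m$ is reachable in at most $s+m-t<m$ steps, a contradiction. ∎

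**Lemma A.3.** Let $K\subseteq V$ and fix a time $t$.

(a) At most $4|K|$ ordinary variables have a current period that supports a step with its effect on $K$.

(b) At most $4|K|$ ordinary variables have a key step with its precondition on $K$.

*Proof.* We show that each literal $\ell$ accounts for at most two variables in each statement. Otherwise, two of the steps in question, say $i<j$, satisfy $t<i$ or $j\le t$. In each case we construct a plan of length $m$ in which a period that is neither initial nor final supports no step. This contradicts Lemma 4.1.

(a) Here steps $i$ and $j$ have effect $\ell$. They are supported by regular periods of different variables, and both periods are current at time $t$.

- If $t<i$, the precondition of $a_j$ is also true just before step $i$. Replace $a_i$ by $a_j$. The period that supported step $i$ now supports nothing.
- If $j\le t$, the precondition of $a_i$ is still true just before step $j$. Replace $a_j$ by $a_i$. The period that supported step $j$ now supports nothing.

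(b) Here steps $i$ and $j$ have precondition $\ell$. They are plain, so they are supported by two different regular periods of $\ell$. Neither step changes $\ell$.

- If $j\le t$, the variable changed by step $i$ is fresh. It is neither read nor changed in steps $i+1,\dots,t$. Move step $i$ to the position just after step $j$.
- If $t<i$, the variable changed by step $j$ is spent. It is neither read nor changed in steps $t+1,\dots,j-1$. Move step $j$ to the position just after step $i$.

In both cases the moved step is applicable, and its former supporting period now supports nothing. ∎

We use one probabilistic estimate. A *pattern* prescribes the values of one or two coordinates of a vector in $\{0,1\}^V$.

**Lemma A.4.** Given $p$ patterns on pairwise disjoint sets of coordinates, at most $2^ne^{-p/32}$ vectors match at most $p/8$ of them.

*Proof.* A uniformly random vector matches the patterns independently, each with probability at least $1/4$. By Hoeffding's inequality [7], a sum of $p$ independent variables with values in $[0,1]$ falls below its mean by at least $\lambda$ with probability at most $e^{-2\lambda^2/p}$. Take $\lambda=p/8$. ∎

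### A.2 Times That Are Not Calm

Put $\varepsilon=10^{-7}$. Call a time *calm* if fewer than $\varepsilon n$ variables are not ordinary and fewer than $\varepsilon n$ variables are loose.

**Proposition A.5.** The number of times that are not calm is $O(n\,2^{n-\varepsilon n/3})$.

*Proof.* If at least $\varepsilon n$ variables are not ordinary in a stage, then they are constant in it. Such a stage has at most $2^{n-\varepsilon n}$ times, because the states are distinct. There are $O(n)$ stages.

Now let $t$ be a time with at least $\varepsilon n$ loose variables. For each of them, choose an action that is applicable in $\sigma_t$ and has the key literal as its effect. Join the variable to the variable of the chosen precondition. Every subgraph of the resulting graph has at most as many edges as vertices, so it has a vertex of degree at most 2. Greedy coloring [8] therefore uses three colors. We obtain a set $L$ of at least $\varepsilon n/3$ loose variables whose chosen preconditions all lie outside $L$.

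Let $\sigma$ be any state that agrees with $\sigma_t$ outside $L$, and let $d(\sigma)$ be its distance from $\sigma_0$.

To reach $\sigma$, first set the fresh variables of $L$ by Lemma A.1(a). Then apply the chosen actions for the spent variables that have to change. Hence $d(\sigma)\le t+n$.

From $\sigma$, the chosen actions restore the fresh variables of $L$. Then Lemma A.1(b) leads to $\sigma_m$ in $m-t$ further steps. By the minimality of $m$, we get $d(\sigma)\ge t-n$.

Thus time $t$ determines at least $2^{\varepsilon n/3}$ states with $|d(\sigma)-t|\le n$. A state satisfies this inequality for at most $2n+1$ times. So there are at most $(2n+1)2^{n-\varepsilon n/3}$ such times. ∎

### A.3 Calm Times

**Proposition A.6.** The number of calm times is $O(n\,2^{n-\varepsilon n/3})$.

*Proof.* We may assume that a calm time exists. We distinguish three cases according to the actions of the task.

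**Case 1: many forks.** A *fork* is a pair of actions $a\to z$ and $b\to\neg z$ with $a\ne\neg b$. Take a maximal family of forks whose sets of variables are pairwise disjoint, and suppose that it has $p\ge16\varepsilon n$ members.

Associate with each fork the pattern "$a$ and $b$ are true". If $\sigma_t$ matches it, then $z$ is loose or not ordinary at time $t$. So a calm state matches fewer than $2\varepsilon n\le p/8$ patterns. By Lemma A.4, there are at most $2^ne^{-\varepsilon n/2}$ calm times.

Otherwise, let $K_1$ be the set of variables of this family. Then $|K_1|<48\varepsilon n$, and every fork has a variable in $K_1$.

**Case 2: many stubs.** A *stub* is an action $a\to v$ between variables outside $K_1$ such that every achiever of $\neg v$ is on $K_1$. Take a maximal family of stubs on pairwise disjoint variables, and suppose that it has $p\ge1552\varepsilon n$ members.

Associate with each stub the pattern "$a$ is true". Suppose that a calm state matches it and that the variable of $v$ is ordinary and not loose. Then its key literal is $\neg v$, so its key step has its precondition on $K_1$. By Lemma A.3(b), a calm state therefore matches fewer than
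$$2\varepsilon n+4|K_1|<194\varepsilon n\le p/8$$
patterns. Lemma A.4 again gives the required bound.

Otherwise, let $K$ consist of $K_1$ and the variables of this family. Then $|K|<3152\varepsilon n$, and every stub has a variable in $K$.

**Case 3: few forks and few stubs.** Let $u\to v$ be an action between variables outside $K$. It is not a stub, so $\neg v$ has an achiever $b$ outside $K_1$. No fork avoids $K_1$, so $b=\neg u$. For the same reason, $u$ and $\neg u$ are the only achievers of $v$ and $\neg v$, respectively, outside $K_1$.

Call the variable of $v$ a *child* of the variable of $u$. We have shown that every variable outside $K$ has at most one parent.

At a calm time, consider an ordinary variable outside $K$ that has no child. Its current period supports a step with its effect on $K$. By Lemma A.3(a), fewer than $4|K|+\varepsilon n$ variables outside $K$ have no child. The total number of children is at most $|V\setminus K|$. Hence the variables with two or more children are no more numerous than those with none. The number of variables with exactly one child is therefore at least
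$$n-|K|-2(4|K|+\varepsilon n)>0.99\,n .$$

Each variable occurs in at most two pairs $(y,z)$ in which $z$ is the only child of $y$. So we can greedily choose $p\ge0.33\,n$ disjoint such pairs. Associate with $(y,z)$ the pattern "$y$ is fresh and $z$ is not fresh". This is a pattern for the indicator vector of the set of fresh variables.

We claim that if this pattern is matched at a calm time, then one of the following holds:

1. $z$ is not ordinary, or $z$ is loose;
2. the current period of $y$ supports a step with its effect on $K$;
3. the key step of $z$ has its precondition on $K$.

Suppose that (1) and (2) fail. Then $z$ is spent, and the current literal $u$ of $y$ supports a future step $u\to v$ with $v$ on $z$. If $v$ were currently false, it would be the key literal of $z$, and $z$ would be loose. So $v$ is true. The key step of $z$ then makes $\neg v$ true before that future step, while $u$ is still true. Its precondition cannot be $\neg u$, so it is on $K$. This proves the claim.

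By Lemma A.3, fewer than $2\varepsilon n+8|K|<0.003\,n<p/8$ patterns are matched at a calm time. By Lemma A.2, different times of a stage have different indicator vectors. Lemma A.4 shows that a stage contains at most $2^ne^{-0.01n}$ calm times. There are $O(n)$ stages. ∎

### A.4 Proof of Theorem 7.2

Propositions A.5 and A.6 give $m+1=O(n\,2^{(1-\varepsilon/3)n})$. Since $2^{1-\varepsilon/3}<2-4\cdot10^{-8}$, this is $O((2-10^{-8})^n)$. ∎
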